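\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\V}{\mathsf{V}}

\begin{document}

\title[A short proof for the flat semirings $S(W)$]
{A short proof of the Gao--Ren--Zhao theorem on the flat semirings $S(W)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Ren and Zhao proved that the flat semiring $S(W)$ generates a Cross variety if no word of $W$ has more than three letters, and that it has no finite basis if $W$ is $x^{k+2}$-free but not $x^{k+1}$-free for some $k\geq 3$. We give short, self-contained proofs of both statements. For the first, folding the components of one directed graph replaces the classification of subdirectly irreducible algebras. For the second, an explicit identity read off an odd prism replaces the Erd\H{o}s--Hajnal theorem and the theory of hypergraph semirings. The hypothesis that $W$ is $x^{k+2}$-free is not needed.
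\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{ai-semiring} is a set with a semilattice operation $+$ and an associative multiplication that distributes over $+$ on both sides. We write $a\leq b$ for $a+b=b$. An ai-semiring is \emph{flat} if it has a multiplicative zero $0$ and any two distinct elements have sum $0$. In that case $0$ is the greatest element and the other elements are pairwise incomparable.

We write $\V(S)$ for the variety generated by $S$. A variety is \emph{finitely based} if finitely many identities define it, and $S$ is finitely based if $\V(S)$ is. A \emph{Cross variety} is a finitely based variety that is generated by a finite algebra and has finitely many subvarieties. The \emph{interval} $[\mathcal V_1,\mathcal V_2]$ consists of the varieties between $\mathcal V_1$ and $\mathcal V_2$.

Let $X$ be a countably infinite alphabet. For a nonempty set $W\subseteq X^+$, let $W^{\leq}$ be the set of nonempty contiguous subwords of its members. The flat semiring $S(W)$ has universe $W^{\leq}\cup\{0\}$; the product of two words is their concatenation when this lies in $W^{\leq}$, and is $0$ otherwise. Commutative words give $S_c(W)$ in the same way. Thus the nonzero elements of $S_c(a_1\cdots a_k)$ are the products of distinct letters among $a_1,\ldots,a_k$. We call $W$ \emph{$x^k$-free} if $W^{\leq}$ contains no $k$th power of a word. Let $W_k$ be the set of words of length $k$, and put $\mathcal W_k=\V(S(W_k))$.

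Jackson, Ren and Zhao~\cite[Problem 7.1]{jrz} asked when a finite semiring $S(W)$ is finitely based. The following partial answer is the main result of Gao, Ren and Zhao~\cite{grz}.

\begin{theorem}\label{thm:main}
Let $W$ be a nonempty subset of $X^+$.
\begin{enumerate}[\rm (i)]
\item If all words in $W$ have length at most $3$, then $\V(S(W))$ is a Cross variety. In particular, $\mathcal W_3$ is a Cross variety.
\item If $k\geq 3$ and $W$ is $x^{k+2}$-free but not $x^{k+1}$-free, then the interval $[\V(S_c(a_1\cdots a_k)),\V(S(W))]$ is nonempty and none of its members is finitely based.
\end{enumerate}
Consequently, $\mathcal W_k$ is finitely based exactly when $k\leq 3$.
\end{theorem}

The proof of (i) in~\cite{grz} starts from fifteen identities. Using the graph semirings of Gao and Ren~\cite{gr}, it sorts their finite subdirectly irreducible flat models into nine families, and then reduces these to thirteen algebras. The proof of (ii) rests on the Erd\H{o}s--Hajnal hypergraphs of large girth and chromatic number~\cite{eh}, on the results of~\cite{jrz} about hypergraph and hyperforest semirings, and on the description of commuting words.

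Several papers have since extended the theorem. Wang and Wang~\cite{ww} found finite bases when no word of $W$ repeats a letter. Gao, Ren and Zhou~\cite{grzhou} proved that there is no finite basis when $W$ is $x^k$-free for no $k$. Finally, Gao and Zhou~\cite{gz} showed that $S(W)$ is finitely based if and only if no word of $W$ repeats a letter once its first and last letters are deleted. Their negative result again uses the Erd\H{o}s--Hajnal theorem and hypergraph semirings. Their positive result bounds, by Dickson's lemma, the number of generators needed to test membership in $\V(S(W))$.

Our purpose is to prove Theorem~\ref{thm:main} from first principles. For (i), we place $\mathcal W_3$ in a finitely based, locally finite variety in which $36$ generators suffice to witness any failure of an identity. No algebras have to be classified. For (ii), we use an explicit polynomial on the edges of an odd prism. Comparing lengths shows that in $S(W)$ it absorbs a new word, and a count of colours shows that in $S_c(abc)$ no small part of it does so.

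The following ingredients come from earlier work; all are proved below in the form we need. The congruence of Section~\ref{sec:prelim} is the one defining Pol\'ak's syntactic semiring~\cite{pol}. The identities~\eqref{eq:flat} are the flatness identities of~\cite[Lemma 2.1]{jrz}. The identity~\eqref{eq:triple} is used for the same purpose in~\cite{grz}, and the graph of Section~\ref{sec:w3} comes from~\cite{gr}, where repeated components are also studied. Lemma~\ref{lem:sc} is due to Wu, Zhao and Ren~\cite[Proposition 2.7]{wzr}. Bounding the number of generators, and using separating identities valid in every $S(W)$, both appear in~\cite{gz}. Section~\ref{sec:nfb} follows the pattern of Perkins' isoterm arguments~\cite{per}, and odd cycles of two-letter words were used for another nonfinite basis result in~\cite{wrz}. What we add is the folding argument of Proposition~\ref{prop:fold} and the prism argument of Lemmas~\ref{lem:prism} and~\ref{lem:cut}.

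Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sw} contains all that we need to know about $S(W)$. Parts (i) and (ii) are proved in Sections~\ref{sec:w3} and~\ref{sec:nfb}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

By distributivity, the free ai-semiring on $X$ is the set $P_f(X^+)$ of nonempty finite sets of words under union and elementwise product (see~\cite{kp}). Its elements are called \emph{polynomials} and are written as sums; its order is inclusion. An \emph{assignment} in $S$ is a map $X\to S$, extended to a homomorphism on $P_f(X^+)$. The length of a word $\bw$ is $\ell(\bw)$.

For a word $\bq$ and a polynomial $\bu$, the \emph{inequality} $\bq\preceq\bu$ is the identity $\bu\approx\bu+\bq$. An identity $\bu\approx\bv$ is equivalent to the finitely many inequalities $\bq\preceq\bu$ ($\bq\in\bv$) and $\bq\preceq\bv$ ($\bq\in\bu$). We shall use the following observation without comment:
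\begin{quote}
A flat semiring satisfies $\bq\preceq\bu$ if and only if every assignment giving all words of $\bu$ a common nonzero value also gives $\bq$ that value.
\end{quote}

Let $A$ be an ai-semiring, let $A^1$ be its multiplicative reduct with a new identity $1$ adjoined, and fix $s\in A$. For $a\in A$ put
\[
C(a)=\{(p,r)\in A^1\times A^1\mid par\leq s\},
\]
and write $a\sim_s b$ if $C(a)=C(b)$. Let $\bar a$ denote the class of $a$.

\begin{lemma}\label{lem:syntactic}
We have $C(a+b)=C(a)\cap C(b)$, and $\sim_s$ is a congruence. In the quotient $A_s=A/{\sim_s}$, we have $\bar a\leq\bar s$ if and only if $a\leq s$ in $A$.
\end{lemma}

\begin{proof}
The formula follows from $p(a+b)r=par+pbr$. Moreover, $(p,r)\in C(ca)$ means $(pc,r)\in C(a)$, and $(p,r)\in C(ac)$ means $(p,cr)\in C(a)$. Hence $\sim_s$ respects both operations. If $\bar a\leq\bar s$, then $(1,1)\in C(s)=C(a+s)$, so $a\leq s$. The converse is clear.
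\end{proof}

\section{Three properties of the flat semiring $S(W)$}\label{sec:sw}

Let $\mathcal U$ be the variety of ai-semirings defined by
\begin{align}
y&\preceq x_1x_2x_3x_4,\label{eq:nil}\\
z_1yz_2&\preceq z_1xz_2+t_1xt_2+t_1yt_2,\label{eq:flat}\\
(x_1+y_1)(x_2+y_2)(x_3+y_3)&\approx x_1x_2x_3+y_1y_2y_3,\label{eq:triple}\\
x_3x_2&\preceq x_1x_2+x_2x_3+x_3x_4.\label{eq:path}
\end{align}
Here \eqref{eq:flat} includes the versions obtained by deleting any of $z_1,z_2,t_1,t_2$ throughout. Thus $\mathcal U$ is finitely based.

\begin{lemma}\label{lem:inU}
If all words in $W$ have length at most $3$, then $S(W)\in\mathcal U$.
\end{lemma}

\begin{proof}
Products of four elements are $0$, so \eqref{eq:nil} holds. For the other laws it is enough to consider assignments under which the words on the right have a common nonzero value. (For \eqref{eq:triple}, note that these words also occur in the expansion of the left side.) Identify each variable with its value. In \eqref{eq:flat}, cancellation gives $x=y$. In \eqref{eq:triple}, all six values are letters, so $x_i=y_i$ for each $i$. In \eqref{eq:path}, the equality $x_1x_2=x_2x_3$ gives $\ell(x_1)=\ell(x_3)$, and then $x_1x_2=x_3x_4$ gives $x_1=x_3$. In each case the two sides agree.
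\end{proof}

For odd $n\geq5$, take distinct variables $x_i,y_i,z_i$ ($1\leq i\leq n$), with indices read modulo $n$. Let $\bt_n$ be the sum of the words
\[
x_ix_{i+1}z_i,\qquad y_iy_{i+1}z_i\qquad(1\leq i\leq n)
\]
and of all their rearrangements. The variables may be pictured as the edges of a prism: the $x_i$ and the $y_i$ form two $n$-gons, joined by the $z_i$. The words of $\bt_n$ then list the three edges at a vertex. Note that $x_1y_2z_1\notin\bt_n$.

\begin{lemma}\label{lem:prism}
For every $W$ and every odd $n\geq5$, the semiring $S(W)$ satisfies
\begin{equation}\label{eq:prism}
x_1y_2z_1\preceq\bt_n.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that all words of $\bt_n$ have the same nonzero value, and identify each variable with its value. Put $d_i=\ell(x_i)-\ell(y_i)$. From $x_ix_{i+1}z_i=y_iy_{i+1}z_i$ we get $d_{i+1}=-d_i$. Since $n$ is odd, going once round the cycle gives $d_1=-d_1$. So $x_1$ and $y_1$ are prefixes of the same word and have equal length. Hence $x_1=y_1$ and $x_1y_2z_1=y_1y_2z_1$.
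\end{proof}

\begin{lemma}\label{lem:sc}
If $W$ is not $x^{k+1}$-free, then $S_c(a_1\cdots a_k)\in\V(S(W))$.
\end{lemma}

\begin{proof}
Choose a word $\bp$ with $\bp^{k+1}\in W^{\leq}$. On the polynomials in $x_1,\ldots,x_k$, define homomorphisms $\alpha$ into the direct power $S(W)^k$ and $\beta$ onto $S_c(a_1\cdots a_k)$ as follows: $\alpha(x_i)$ has $\bp^2$ in coordinate $i$ and $\bp$ elsewhere, and $\beta(x_i)=a_i$. Put $s=(\bp^{k+1},\ldots,\bp^{k+1})$.

A word of length $e$ with $e_i$ occurrences of $x_i$ is sent by $\alpha$ to $s$ exactly when $e+e_i=k+1$ for all $i$. Summing these equations gives $e=k$, so they say that every $e_i$ is $1$. By flatness, for every polynomial $\bu$,
\[
\alpha(\bu)=s\iff\beta(\bu)=a_1\cdots a_k.
\]
Suppose that $\beta(\bu)\neq\beta(\bv)$, with $\beta(\bu)\neq0$, say. There is a possibly empty word $\br$ with $\beta(\bu\br)=a_1\cdots a_k$, and then $\beta(\bv\br)\neq a_1\cdots a_k$. Thus $\alpha(\bu\br)=s\neq\alpha(\bv\br)$, and so $\alpha(\bu)\neq\alpha(\bv)$. Therefore $S_c(a_1\cdots a_k)$ is a homomorphic image of the image of $\alpha$.
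\end{proof}

\section{The Cross property for $\mathcal W_3$}\label{sec:w3}

In this section we show that every subvariety of $\mathcal U$ is a Cross variety. By~\eqref{eq:nil}, each $A\in\mathcal U$ has a greatest element $\infty$, and every product of four or more elements equals $\infty$. In particular, $\infty$ is a multiplicative zero. It also follows that $\mathcal U$ is locally finite: finitely many generators have only finitely many products, and these have only finitely many sums.

\begin{lemma}\label{lem:flat}
If $A\in\mathcal U$ and $s\in A\setminus\{\infty\}$, then $A_s$ is flat.
\end{lemma}

\begin{proof}
The class $0$ of $\infty$ is a multiplicative zero of $A_s$, and $C(\infty)=\varnothing$. If $\bar a+\bar b\neq0$, there is therefore some $(p,r)\in C(a)\cap C(b)$. For every $(p',r')\in C(a)$, the appropriate version of \eqref{eq:flat} gives
\[
p'br'\leq p'ar'+par+pbr\leq s.
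\]
Thus $C(a)\subseteq C(b)$, and by symmetry $\bar a=\bar b$.
\end{proof}

\begin{proposition}\label{prop:fold}
If an inequality fails in $A\in\mathcal U$, then it fails in a member of $\V(A)$ generated by at most $36$ elements.
\end{proposition}

\begin{proof}
Take an assignment in $A$ that violates $\bq\preceq\bu$, and let $s$ be the value of $\bu$. Then $s\neq\infty$. By Lemmas~\ref{lem:syntactic} and~\ref{lem:flat}, the quotient $S=A_s$ is flat, and the induced assignment $\varphi$ in $S$ still violates the inequality. So all words of $\bu$ have the same value $\omega\neq0$, while $\varphi(\bq)\neq\omega$. In particular, the words of $\bu$ have length at most $3$.

There is at most one triple $(a,b,c)$ in $S$ with $abc=\omega$. Indeed, if also $a'b'c'=\omega$, then $(a+a')(b+b')(c+c')=\omega$ by \eqref{eq:triple}, so none of the three sums is $0$.

Make $S$ into a directed graph by writing $a\to b$ when $ab=\omega$. If $a\to b$ and $a\to b'$, then $a(b+b')=\omega$, so $b=b'$. Thus every vertex has out-degree at most one and, dually, in-degree at most one. If $a_1\to a_2\to a_3\to a_4$, then $a_3\to a_2$ by \eqref{eq:path}, and hence $a_3=a_1$. Consequently, every connected component is a directed path on one, two or three vertices, or a directed cycle on one or two vertices. There are thus at most five isomorphism types of components.

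Mark the following vertices:
\begin{itemize}
\item $\omega$, and the entries of the triple with product $\omega$, if there is one;
\item the values of the variables of $\bq$, if $\ell(\bq)\leq3$;
\item one vertex in one component of each isomorphism type that occurs.
\end{itemize}
Let $B$ be the union of the components containing a marked vertex, so that $|B|\leq3(4+3+5)=36$. Define $\rho\colon S\to B$ to be the identity on $B$ and to map each remaining component isomorphically onto a component inside $B$. Then $\rho$ preserves arcs and fixes the marked vertices.

Consider the assignment given by $\psi(x)=\rho(\varphi(x))$ for $x\in X$. A word of $\bu$ of length $2$ keeps the value $\omega$, because $\rho$ preserves arcs. So does a word of $\bu$ of length $1$ or $3$, because its variables have marked values. Finally, $\psi(\bq)=\varphi(\bq)\neq\omega$: either the variables of $\bq$ have marked values, or $\ell(\bq)\geq4$ and both assignments give $0$. Hence $\bq\preceq\bu$ fails in the subsemiring of $S$ generated by $B$.
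\end{proof}

\begin{theorem}\label{thm:cross}
Every subvariety of $\mathcal U$ is a Cross variety.
\end{theorem}

\begin{proof}
The free algebra $F$ of $\mathcal U$ on $36$ generators is finite. By Proposition~\ref{prop:fold}, each subvariety $\mathcal V$ of $\mathcal U$ is generated by the quotients of $F$ that it contains. So $\mathcal U$ has finitely many subvarieties, and each is generated by a finite algebra, namely the product of those quotients.

For each subvariety $\mathcal V'$ of $\mathcal U$ not contained in $\mathcal V$, choose an identity of $\mathcal V$ that fails in $\mathcal V'$. These finitely many identities, together with the finite basis of $\mathcal U$, define $\mathcal V$.
\end{proof}

Theorem~\ref{thm:main}(i) follows from Theorem~\ref{thm:cross} and Lemma~\ref{lem:inU}.

\begin{remark}
The inequality \eqref{eq:path} takes the place of the identity
\[
x_1x_2+x_2x_3+x_3x_4\approx x_1x_2+x_2x_3+x_4x_3
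\]
of~\cite[Section 4]{grz}. As printed, that identity fails in $S(aba)$ at $(x_1,x_2,x_3,x_4)=(ab,a,ba,a)$.
\end{remark}

\section{An explicit condition for the nonfinitely based property}\label{sec:nfb}

We first show that, in a finitely based variety, a polynomial can absorb a new word only if a part of it of bounded size absorbs a new word. We then show that no small part of $\bt_n$ does so in $S_c(abc)$.

\begin{lemma}\label{lem:local}
For every finitely based variety $\mathcal V$ of ai-semirings there is an integer $N$ with the following property. If $\mathcal V$ satisfies $\bw\preceq\bt$ for a word $\bw\notin\bt$, then $\mathcal V$ satisfies $\bw'\preceq\bt'$ for some word $\bw'\notin\bt$ and some polynomial $\bt'\subseteq\bt$ with at most $N$ words.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set of inequalities defining $\mathcal V$ among ai-semirings. Choose $m$ so that each polynomial in $\Sigma$ has at most $m$ words and each word in $\Sigma$ has length at most $m$. Put $N=m^{m+1}$.

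Apply Lemma~\ref{lem:syntactic} with $A=P_f(X^+)$ and $s=\bt$. The assignment $x\mapsto\bar x$ violates $\bw\preceq\bt$ in $A_{\bt}$, so some $\bq\preceq\bu$ in $\Sigma$ fails in $A_{\bt}$. Lifting a violating assignment, we obtain $\varphi\colon X\to A$ with $C(\varphi(\bu))\not\subseteq C(\varphi(\bq))$. Hence there are $\bp,\br\in A^1$ and a word $\bw'$ such that
\[
\bp\,\varphi(\bu)\,\br\subseteq\bt,\qquad
\bw'\in\bp\,\varphi(\bq)\,\br,\qquad \bw'\notin\bt.
\]
To form $\bw'$ we use one word from each of $\bp$ and $\br$ (unless that factor is $1$), and at most $m$ words from each $\varphi(x)$. Delete all unused words from $\bp$, $\br$ and the $\varphi(x)$, but keep one word of $\varphi(x)$ when $x$ does not occur in $\bq$. The three displayed conditions still hold, and $\bt'=\bp\,\varphi(\bu)\,\br$ now has at most $m\cdot m^m$ words. The inequality $\bw'\preceq\bt'$ is a consequence of $\bq\preceq\bu$.
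\end{proof}

\begin{lemma}\label{lem:cut}
Let $n\geq5$ be odd, and let $\bt'\subseteq\bt_n$ be a polynomial with fewer than $n$ words. If $S_c(abc)$ satisfies $\bw\preceq\bt'$, then $\bw\in\bt_n$.
\end{lemma}

\begin{proof}
Each word of $\bt_n$ contains just one $z_i$, so some $z_i$ is absent from $\bt'$. After rotating the indices, we may assume that $z_n$ is absent. Every assignment sending $\bt'$ to $abc$ must send $\bw$ to $abc$. We use $n+1$ such assignments, each sending the variables outside $\bt_n$ to $0$.

Fix $i$. Send $x_i$ to $a$, and send $x_{i+1},\ldots,x_{i+n-1}$ alternately to $b$ and $c$. Give each $y_j$ the value of $x_j$, and give each $z_j$ the letter used by neither $x_j$ nor $x_{j+1}$. All words of $\bt_n$ receive the value $abc$. So $\bw$ has length $3$, involves only variables of $\bt_n$, and has exactly one occurrence of a variable sent to $a$. The variables sent to $a$ are $x_i$, $y_i$, and the $z_j$ with $j\neq i-1,i$.

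Let $\xi_i$ count the occurrences of $x_i$ and $y_i$ together in $\bw$, let $\zeta_i$ count those of $z_i$, and put $\zeta=\sum_i\zeta_i$. We have shown that
\[
\xi_i+\zeta-\zeta_{i-1}-\zeta_i=1\qquad(1\leq i\leq n).
\]
Since $\sum_i\xi_i=3-\zeta$, adding these equations gives $(n-3)\zeta=n-3$. Hence $\zeta=1$ and $\xi_i=\zeta_{i-1}+\zeta_i$ for all $i$. Thus, for some $j$, the word $\bw$ consists of $z_j$, one of $x_j,y_j$, and one of $x_{j+1},y_{j+1}$, in some order.

For the last assignment, send $(x_i,y_i)$ to $(a,b)$ for odd $i$ and to $(b,a)$ for even $i$, where $1\leq i\leq n$. Send $z_1,\ldots,z_{n-1}$ to $c$ and $z_n$ to $0$. As $z_n$ is absent from $\bt'$, the value of $\bt'$ is $abc$, and so is that of $\bw$. This forces $j\neq n$. Then $x_j$ and $y_{j+1}$ have the same value, as do $y_j$ and $x_{j+1}$, so neither pair occurs in $\bw$. Therefore $\bw$ is a rearrangement of $x_jx_{j+1}z_j$ or of $y_jy_{j+1}z_j$.
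\end{proof}

\begin{proposition}\label{prop:nfb}
A variety of ai-semirings that contains $S_c(abc)$ and satisfies \eqref{eq:prism} for infinitely many odd $n$ is not finitely based.
\end{proposition}

\begin{proof}
Suppose that it is finitely based, take $N$ from Lemma~\ref{lem:local}, and choose an odd $n>\max\{N,3\}$ for which \eqref{eq:prism} holds. Since $x_1y_2z_1\notin\bt_n$, the variety satisfies some $\bw'\preceq\bt'$, where $\bw'\notin\bt_n$ and $\bt'\subseteq\bt_n$ has fewer than $n$ words. This inequality holds in $S_c(abc)$, contrary to Lemma~\ref{lem:cut}.
\end{proof}

The next theorem contains Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:nfb}
Let $k\geq3$, and suppose that $W$ is not $x^{k+1}$-free. Then the interval $[\V(S_c(a_1\cdots a_k)),\V(S(W))]$ is nonempty and none of its members is finitely based. In particular, $S(W)$ is not finitely based if $W$ is not $x^4$-free.
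\end{theorem}

\begin{proof}
The interval is nonempty by Lemma~\ref{lem:sc}. Each of its members contains $S_c(abc)$, which is isomorphic to the subsemiring of $S_c(a_1\cdots a_k)$ generated by $a_1$, $a_2$ and $a_3\cdots a_k$. Each member also satisfies \eqref{eq:prism} for all odd $n\geq5$, by Lemma~\ref{lem:prism}. Now apply Proposition~\ref{prop:nfb}.
\end{proof}

\begin{corollary}
The variety $\mathcal W_k$ is finitely based exactly when $k\leq3$.
\end{corollary}

\begin{proof}
For $k\leq3$, use Lemma~\ref{lem:inU} and Theorem~\ref{thm:cross}. For $k\geq4$, the set $W_k$ is not $x^4$-free, so Theorem~\ref{thm:nfb} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

Both halves of Theorem~\ref{thm:main} follow from the syntactic congruence and an elementary argument about a graph. The proof of the first half does not determine the subdirectly irreducible members of $\mathcal W_3$ or give a short basis for it, and its bound on the number of subvarieties is far larger than the bound $2^{13}$ stated in~\cite{grz}. The Cross property needs none of this information. The proof of the second half uses the same identities~\eqref{eq:prism} for every $k$ and every $W$. It therefore also gives the nonfinite basis result of~\cite{grzhou} for sets $W$ whose subwords include arbitrarily high powers.

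We have not reproved the full classification of Gao and Zhou~\cite{gz}. It would be interesting to know whether prisms can also replace the Erd\H{o}s--Hajnal hypergraphs in its remaining negative cases, where $W$ is $x^4$-free.

\begin{thebibliography}{99}

\bibitem{eh}
P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966), 61--99.

\bibitem{gr}
Z. Gao and M. Ren, The flat semirings with nilpotent multiplicative reducts, arXiv:2506.23047.

\bibitem{grz}
Z. Gao, M. Ren and X. Zhao, The finite basis problem for the flat semirings $S(W)$, arXiv:2608.12284.

\bibitem{grzhou}
Z. Gao, M. Ren and Y. Zhou, The finite basis problem for flat semirings $S_c(W)$, $M_c(W)$ and $M(W)$, arXiv:2609.40155.

\bibitem{gz}
Z. Gao and Y. Zhou, Equational theories of flat semirings $S(W)$, arXiv:2610.20308.

\bibitem{jrz}
M. Jackson, M. Ren and X. Zhao, Nonfinitely based ai-semirings with finitely based semigroup reducts, \emph{J. Algebra} \textbf{611} (2022), 211--245.

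\bibitem{kp}
M. Ku\v{r}il and L. Pol\'ak, On varieties of semilattice-ordered semigroups, \emph{Semigroup Forum} \textbf{71} (2005), 27--48.

\bibitem{per}
P. Perkins, Bases for equational theories of semigroups, \emph{J. Algebra} \textbf{11} (1969), 298--314.

\bibitem{pol}
L. Pol\'ak, Syntactic semiring of a language, in: \emph{Mathematical Foundations of Computer Science 2001}, Lecture Notes in Comput. Sci. \textbf{2136}, Springer, 2001, 611--620.

\bibitem{ww}
A. Wang and L. Wang, Finite identity bases for flat semirings of linear words, arXiv:2609.14349.

\bibitem{wrz}
Y. Wu, M. Ren and X. Zhao, The additively idempotent semiring $S_7^0$ is nonfinitely based, \emph{Semigroup Forum} \textbf{108} (2024), 479--487.

\bibitem{wzr}
Y. Wu, X. Zhao and M. Ren, On varieties of flat nil-semirings, \emph{Semigroup Forum} \textbf{106} (2023), 271--284.

\end{thebibliography}

\end{document}
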